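\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumerate,mathtools,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}
\newcommand*{\A}{\mathbb{A}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Qb}{\overline{\mathbb{Q}}}
\newcommand*{\GL}{\mathrm{GL}}
\newcommand*{\GO}{\mathrm{GO}}
\newcommand*{\GSp}{\mathrm{GSp}}
\newcommand*{\Sp}{\mathrm{Sp}}
\newcommand*{\dd}{\,\mathrm{d}}
\newcommand*{\ee}{\mathrm{e}}
\renewcommand*{\geq}{\geqslant}
\renewcommand*{\leq}{\leqslant}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Signs of Hecke eigenvalues in genus two]
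{A short proof of the equidistribution of signs of Hecke eigenvalues for Siegel cusp forms of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Royer, Sengupta and Wu proved that the Hecke eigenvalues of a Siegel cuspidal eigenform of genus \(2\) and level \(1\), outside the Maass subspace, are non-zero on a set of positive density and take each sign on half of this set. We give a simpler proof, with a smaller error term. A differential inequality and a convolution replace the mean value theorems for multiplicative functions. In the appendix, Minkowski's theorem replaces the determination of the Galois images, and with it Serre's modularity conjecture.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, \(F\) is a non-zero Siegel cusp form of weight \(k\) for \(\Sp_4(\Z)\) that is an eigenfunction of every Hecke operator \(T(n)\), and \(p\) denotes a prime. The normalized eigenvalues \(\lambda_F(n)\) define a real multiplicative function. In terms of the Satake parameters, the spinor zeta function of \(F\) has the shape
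\[
Z_F(s)=\sum_{n\geq1}\frac{a_F(n)}{n^s}=\prod_p Q_p(p^{-s})^{-1},
\]
where
\begin{equation}\label{Euler}
Q_p(X)=(1-\alpha_pX)(1-\alpha_p^{-1}X)(1-\beta_pX)(1-\beta_p^{-1}X),
\end{equation}
and \(\lambda_F(p)=a_F(p)=\alpha_p+\alpha_p^{-1}+\beta_p+\beta_p^{-1}\).

We write \(F\in H_k^*\) if \(k\) is odd, or if \(k\) is even and \(F\) is orthogonal to the Maass subspace. For such forms Weissauer \cite[Theorem 3.3]{We09} proved the Ramanujan--Petersson conjecture \(\abs{\alpha_p}=\abs{\beta_p}=1\), so that
\begin{equation}\label{RP}
\abs{\lambda_F(p)}\leq4.
\end{equation}

In the Maass subspace all the eigenvalues are positive (Breulmann \cite{Br}). For \(F\in H_k^*\), they change sign infinitely often (Kohnen \cite{Ko}), and each sign occurs at a positive proportion of the primes (Das \cite{Da}). Put
\[
\mathscr{N}_F^{*}(x)\coloneqq\#\{n\leq x\colon\lambda_F(n)\neq0\},
\qquad
\mathscr{N}_F^{\pm}(x)\coloneqq\#\{n\leq x\colon\pm\lambda_F(n)>0\}.
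\]
The main theorem of Royer, Sengupta and Wu \cite[Theorem 1]{RSW} gives asymptotic formulas for these three functions. Our purpose is to give a simpler proof of it, in the following sharper form.

\begin{theorem}\label{thm1}
Let \(F\in H_k^*\), and let \(\delta_F(n)\) be \(1\) if \(\lambda_F(n)\neq0\) and \(0\) otherwise.
\begin{enumerate}[(i)]
\item For \(0<\delta<\frac1{10}\) and \(x\geq2\),
\[
\mathscr{N}_F^{*}(x)=\rho_Fx\bigg\{1+O_{F,\delta}\bigg(\frac1{(\log x)^{\delta}}\bigg)\bigg\},
\]
where
\[
\rho_F\coloneqq\prod_p\bigg(1-\frac1p\bigg)\sum_{\nu\geq0}\frac{\delta_F(p^\nu)}{p^\nu}>0.
\]
\item For \(x\geq2\),
\[
\mathscr{N}_F^{\pm}(x)=\tfrac12\rho_Fx\bigg\{1+O_F\bigg(\frac1{(\log x)^{1/16}}\bigg)\bigg\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{RSW} the exponent in (ii) is \(K/16\), where \(K=0.32867\dots\) is the Hall--Tenenbaum constant. Our proof uses only multiplicativity and the values at primes, so it also applies to \(a_F(n)\), with \(\delta_F\) and \(\rho_F\) defined accordingly.
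\end{remark}

\begin{remark}
The analogue for \(\GL_2\) is due to Elliott \& Kish \cite{EK} and to Matom\"aki \& Radziwi\l\l{} \cite{MR}; see J\"a\"asaari \cite{Ja} for recent work on \(\GL_n\). As in \cite{MR,RSW}, we study the means of \(\sgn\lambda_F(n)\) and of its absolute value. In \cite{RSW} these are obtained from the theorems of Hall \& Tenenbaum \cite{HT} and of Halberstam and Song \cite{So}. We need neither. The main observation is that subtracting \(\lambda_F(p)/4\), which has mean zero, from \(\sgn\lambda_F(p)\) leaves a remainder of size at most \(1-\lambda_F(p)^2/16\), which has mean \(15/16\).
\end{remark}

\begin{remark}
One also needs to know that \(\lambda_F(p)\) rarely vanishes. Kowalski \& Saha \cite[Appendix]{RSW} deduce this from Dieulefait's large image theorem \cite{Di}. For that they need Serre's modularity conjecture \cite{KW} and the fact that the Galois representations of \(F\) are symplectic. Kumar, Kumari \& Weiss \cite{KKW} have since obtained sharper bounds from a more precise large image theorem. In the appendix we reprove the bound of Kowalski \& Saha without any of these results, by comparing an \(\ell\)-adic representation with a \(2\)-adic one.

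The deep results that we retain are all used in \cite{RSW} as well. They are \eqref{RP}, the transfer to \(\GL_4\) with its prime number theorems, the existence of the Galois representations, and Serre's \(\ell\)-adic Chebotarev theorem. The last three are stated in Lemmas \ref{PNT}, \ref{Galois} and \ref{Serre}.
\end{remark}

\section{Proof of Theorem \ref{thm1}}

Implied constants may depend on \(F\) and \(\delta\). We begin with two lemmas on sums over primes. The first is quoted from the literature.

\begin{lemma}\label{PNT}
Let \(F\in H_k^*\). There is \(c>0\) such that, for \(y\geq1\),
\[
\sum_{p\leq y}\lambda_F(p)\log p\ll y\ee^{-c\sqrt{\log y}},
\qquad
\sum_{p\leq y}\lambda_F(p)^2\log p=y+O\big(y\ee^{-c\sqrt{\log y}}\big).
\]
\end{lemma}

Indeed, by Pitale, Saha \& Schmidt \cite[Theorem 5.1.2]{PSS}, we have \(Z_F(s)=L(s,\pi)\) for a self-dual unitary cuspidal representation \(\pi\) of \(\GL_4(\A_\Q)\). The two estimates are the prime number theorems for \(L(s,\pi)\) and \(L(s,\pi\times\pi)\); see \cite[Theorem 3]{WY}.

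The second lemma is an exchange of summations.

\begin{lemma}\label{swap}
Let \(w\) be a real function on the primes such that
\[
\sum_{p\leq y}w(p)\log p=\kappa y+O\bigg(\frac{y}{(\log 2y)^2}\bigg)\qquad(y\geq1),
\]
and let \(B(x)=\sum_{m\leq x}b(m)\) with \(\abs{b(m)}\leq1\). Then, for \(x\geq1\),
\[
\sum_{p\leq x}w(p)B(x/p)\log p=\kappa x\int_1^x\frac{B(t)}{t^2}\dd t+O_w(x).
\]
\end{lemma}

\begin{proof}
The left-hand side equals
\[
\sum_{m\leq x}b(m)\sum_{p\leq x/m}w(p)\log p
=\kappa x\sum_{m\leq x}\frac{b(m)}m+O_w\bigg(x\sum_{m\leq x}\frac1{m(\log(2x/m))^2}\bigg).
\]
The last sum is bounded, because the range \(2^j\leq x/m<2^{j+1}\) contributes \(O((j+1)^{-2})\). By partial summation, \(\sum_{m\leq x}b(m)/m=\int_1^xB(t)t^{-2}\dd t+O(1)\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
We use Wintner's convolution argument \cite{Win}. Write \(\delta_F=1*h\). Then \(h\) is multiplicative and \(h(p^\nu)=\delta_F(p^\nu)-\delta_F(p^{\nu-1})\) for \(\nu\geq1\). In particular \(\abs{h}\leq1\), and \(h(p)=0\) unless \(\lambda_F(p)=0\). Put \(L(t)\coloneqq(1+\log t)^\delta\). Theorem \ref{thmA} of the appendix, applied with an exponent in \((\delta,\frac1{10})\), shows by partial summation that \(\sum_{\lambda_F(p)=0}L(p)/p\) converges. Since \(L(mn)\leq L(m)L(n)\), it follows that
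\[
\sum_{d\geq1}\frac{\abs{h(d)}L(d)}d\leq\prod_p\bigg(1+\sum_{\nu\geq1}\frac{\abs{h(p^\nu)}L(p^\nu)}{p^\nu}\bigg)<\infty.
\]
Thus \(\sum_dh(d)/d\) has an absolutely convergent Euler product. This is the product defining \(\rho_F\), and its factors are positive, so \(\rho_F>0\).

Both \(L(t)\) and \(t/L(t)\) increase for \(t\geq1\), whence \(\min(1,x/d)\leq xL(d)/(dL(x))\) for all \(d\geq1\). As \(\mathscr{N}_F^*(x)=\sum_dh(d)\lfloor x/d\rfloor\), we obtain
\[
\abs{\mathscr{N}_F^*(x)-\rho_Fx}\leq\sum_{d\geq1}\abs{h(d)}\min(1,x/d)\ll\frac{x}{L(x)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
Let \(g(n)\coloneqq\sgn\lambda_F(n)\), with \(\sgn0=0\), and let \(S(x)\coloneqq\sum_{n\leq x}g(n)\). Then \(2\mathscr{N}_F^\pm(x)=\mathscr{N}_F^*(x)\pm S(x)\). By (i) with \(\delta=\frac1{16}\), it suffices to prove
\begin{equation}\label{goal}
S(x)\ll x(\log x)^{-1/16}\qquad(x\geq2).
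\end{equation}

From \(\sum_{n\leq x}\log(x/n)\leq x\) and \(\log n=\sum_{p^\nu\mid n}\log p\), we get
\begin{equation}\label{Cheb}
\begin{aligned}
S(x)\log x&=\sum_{p^\nu m\leq x}g(p^\nu m)\log p+O(x)\\
&=\sum_{p\leq x}g(p)S(x/p)\log p+O(x).
\end{aligned}
\end{equation}
Here we used that \(g(pm)=g(p)g(m)\) when \(p\nmid m\), and that the terms with \(\nu\geq2\) or \(p\mid m\) contribute \(\ll x\sum_p(\log p)/p^2\ll x\).

Now write \(g(p)=\frac14\lambda_F(p)+u(p)\). By \eqref{RP},
\begin{equation}\label{key}
\abs{u(p)}\leq1-\tfrac14\abs{\lambda_F(p)}\leq1-\tfrac1{16}\lambda_F(p)^2.
\end{equation}
By Lemma \ref{PNT}, we may apply Lemma \ref{swap} with \(w=\lambda_F\), \(\kappa=0\) and \(B=S\). So the part \(\frac14\lambda_F(p)\) contributes \(O(x)\) to \eqref{Cheb}, and
\[
\abs{S(x)}\log x\leq\sum_{p\leq x}\big(1-\tfrac1{16}\lambda_F(p)^2\big)\abs{S(x/p)}\log p+O(x).
\]
The jumps of \(\abs{S}\) are also at most \(1\) in size. By Lemma \ref{PNT} and the classical prime number theorem, Lemma \ref{swap} applies again with \(w=1-\frac1{16}\lambda_F^2\), \(\kappa=\frac{15}{16}\) and \(B=\abs{S}\). Hence there is a constant \(A>0\) such that, for \(x\geq2\),
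\begin{equation}\label{ineq}
\abs{S(x)}\log x\leq\tfrac{15}{16}\,xJ(x),
\qquad\text{where}\quad
J(x)\coloneqq A+\int_1^x\frac{\abs{S(t)}}{t^2}\dd t.
\end{equation}
The function \(J\) is positive and continuous, and away from the integers \eqref{ineq} reads
\[
\frac{J'(x)}{J(x)}\leq\frac{15}{16\,x\log x}.
\]
Integrating from \(2\) to \(x\) gives \(J(x)\ll(\log x)^{15/16}\). Inserting this in \eqref{ineq} proves \eqref{goal}.
\end{proof}

\begin{remark}
Passing from \eqref{Cheb} to an integral inequality is a classical device, found in the work of Wirsing \cite{Wir}. For functions whose values at primes obey a prime number theorem, see also Granville \& Koukoulopoulos \cite{GK}. We have no such theorem for \(g(p)\), and \eqref{key} takes its place. The second inequality in \eqref{key} is the one used in \cite{RSW} to count the primes of each sign.
\end{remark}

\section{Appendix: Primes with vanishing Hecke eigenvalue}

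It remains to prove the following estimate, first obtained by Kowalski \& Saha \cite[Appendix]{RSW}.

\begin{theoremA}\label{thmA}
Let \(F\in H_k^*\) and \(0<\delta<\frac1{10}\). For \(x\geq2\),
\[
\#\{p\leq x\colon\lambda_F(p)=0\}\ll_{F,\delta}\frac{x}{(\log x)^{1+\delta}}.
\]
\end{theoremA}

Like them, we follow Serre's strategy \cite{Se} and start from the two results below. Let \(\Gamma=\Gal(\Qb/\Q)\), and let \(\sigma_p\in\Gamma\) denote any arithmetic Frobenius element above \(p\). By Chebotarev's theorem these elements are dense in \(\Gamma\), even if finitely many \(p\) are omitted.

\begin{lemma}[{Weissauer \cite[Theorem I]{We05}}]\label{Galois}
The polynomials \(Q_p(p^{k-3/2}X)\) all have coefficients in one number field \(E\). For each prime \(\ell\) and each embedding of \(E\) in \(\Qb_\ell\), there is a continuous semisimple representation \(r_\ell\colon\Gamma\to\GL_4(\Qb_\ell)\), defined over a finite extension of \(\Q_\ell\) and unramified at every \(p\neq\ell\), such that
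\[
\det\big(1-Xr_\ell(\sigma_p)\big)=Q_p(p^{k-3/2}X)\qquad(p\neq\ell).
\]
In particular \(\Tr r_\ell(\sigma_p)=p^{k-3/2}\lambda_F(p)\).
\end{lemma}

Weissauer's theorem requires \(k\geq3\), which holds for every non-zero cusp form of level \(1\).

\begin{lemma}[{Serre \cite[Th\'eor\`emes 8 and 10]{Se}}]\label{Serre}
Let \(r\) be a continuous homomorphism from \(\Gamma\) onto a compact \(\ell\)-adic Lie group \(G\) of dimension \(N\geq1\), ramified at only finitely many primes. Let \(C\subset G\) be a closed analytic subset of dimension at most \(N-1\), stable under conjugation. Then, for every \(\delta<1/N\), the number of unramified \(p\leq x\) with \(r(\sigma_p)\in C\) is \(O(x/(\log x)^{1+\delta})\).
\end{lemma}

To apply Lemma \ref{Serre} to the elements of trace zero, there is no need to identify \(G\). It is enough to know that they form a set with empty interior, and to bound \(N\) from above.

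\begin{proof}[Proof of Theorem \ref{thmA}]
\textbf{Step 1: the group \(G\).} Fix an odd prime \(\ell\) that splits completely in \(E\), and embeddings \(E\subset\Q_\ell\) and \(E\subset\Qb_2\). By density, \(\Tr r_\ell\) takes values in \(\Q_\ell\), and \(\det r_\ell\) takes values in \(\Z_\ell^\times=\mu_{\ell-1}\times(1+\ell\Z_\ell)\). Raising to the fourth power is an automorphism of \(1+\ell\Z_\ell\). So we can twist \(r_\ell\) by a character \(\Gamma\to1+\ell\Z_\ell\), unramified outside \(\ell\), to get a representation \(r\) whose determinant has finite order. Put
\[
G\coloneqq r(\Gamma),\qquad C\coloneqq\{\gamma\in G\colon\Tr\gamma=0\}.
\]
Then \(G\) is a compact \(\ell\)-adic Lie group, of dimension \(N\) say, and \(\Tr\colon G\to\Q_\ell\) is analytic. For \(p\neq\ell\), we have \(\lambda_F(p)=0\) if and only if \(r(\sigma_p)\in C\).

\smallskip
\textbf{Step 2: \(C\) has empty interior.} On the profinite group \(r_2(\Gamma)\), the trace is continuous and equals \(4\) at the identity. It therefore has no zero on some open normal subgroup. Let \(\Gamma_0\subset\Gamma\) be the inverse image of that subgroup. The inertia groups above odd primes lie in \(\Gamma_0\), and those above \(2\) lie in \(\ker r\). Hence the number field fixed by \(\Gamma_0\cdot\ker r\) is unramified at every prime. By Minkowski's theorem it is \(\Q\), which means that
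\[
r(\Gamma_0)=G.
\]
Let \(U\subset G\) be open and non-empty. Then so is \(\Gamma_0\cap r^{-1}(U)\), which therefore contains some \(\sigma_p\) with \(p\nmid2\ell\). Since \(\sigma_p\in\Gamma_0\), we have \(\Tr r_2(\sigma_p)\neq0\), that is, \(\lambda_F(p)\neq0\). Thus \(r(\sigma_p)\) lies in \(U\) but not in \(C\).

\smallskip
\textbf{Step 3: \(N\leq10\).} Let \(\chi\) be the \(\ell\)-adic cyclotomic character. By \eqref{Euler}, the semisimple representations \(r_\ell\) and \(r_\ell^\vee\otimes\chi^{2k-3}\) have the same trace, so they are isomorphic. Hence \(G\) preserves a non-degenerate bilinear form up to scalars. If \(r\) is irreducible, this form is alternating or symmetric by Schur's lemma, and \(G\) lies in a conjugate of \(\GSp_4\) or \(\GO_4\) over \(\Qb_\ell\). If \(r\) is reducible, \(G\) lies in a conjugate of \(\GL_1\times\GL_3\) or \(\GL_2\times\GL_2\). These four groups contain the scalars and have dimensions \(11\), \(7\), \(10\) and \(8\). As \(\det r\) has finite order, the Lie algebra \(\mathfrak g\) of \(G\) consists of matrices of trace zero, and so it lies in a \(\Qb_\ell\)-vector space of dimension at most \(10\).

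It remains to check that a \(\Q_\ell\)-basis \(X_1,\dots,X_N\) of \(\mathfrak g\) is linearly independent over \(\Qb_\ell\). We may take the \(X_i\) to be logarithms of elements of \(G\) close to \(1\). The logarithm series shows that \(X_i\) lies in the \(\Qb_\ell\)-algebra spanned by \(G\), and that the function \(\gamma\mapsto\Tr(X_i\gamma)\) on \(G\) takes values in \(\Q_\ell\). Since \(r\) is semisimple, the trace form of this algebra is non-degenerate, so these \(N\) functions are independent over \(\Q_\ell\). Being \(\Q_\ell\)-valued, they remain independent over \(\Qb_\ell\), and hence so do the \(X_i\).

\smallskip
\textbf{Step 4: conclusion.} If \(N=0\), then \(G\) is finite and \(C\) is empty by Step 2. Otherwise, Step 2 says that the analytic function defining \(C\) does not vanish identically near any point, so \(\dim C\leq N-1\). By Step 3 we have \(\delta<\frac1{10}\leq\frac1N\), and Lemma \ref{Serre} gives the theorem.
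\end{proof}

\begin{remark}
Step 2 is where level \(1\) is essential. It adapts two known ideas. Comparing two members of a compatible system is how Serre shows that the component group of the monodromy does not depend on \(\ell\); see Larsen \& Pink \cite[\S6]{LP}. That Minkowski's theorem forces connectedness in conductor \(1\) appears, for the conjectural Langlands group, in the work of Chenevier \& Renard \cite{CR}.
\end{remark}

\end{document}
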